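\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\atrs}{\mathsf{ATR}_0^{\mathsf{set}}}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\kb}{\operatorname{KB}}
\newcommand{\ap}{\operatorname{Ap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\id}{\operatorname{id}}

\title[Finite patterns and subtle cardinals]{Finite patterns, well-ordering principles\\ and subtle cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
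Patterns of resemblance and Bachmann-Howard fixed points, when relativized to dilators, characterize the existence of admissible sets. We prove an equivalence of this kind beyond the strength of $\zfc$. For each $n\geq 1$ we formulate a K\H{o}nig lemma for finite partial orders that are generated by a copying operation. It is equivalent to a computable well-ordering principle for dilators, and to the statement that every set lies in an admissible set with an $n$-subtle cardinal. The case $n=1$ already yields transitive models of $\zfc$. Taken together, the principles axiomatize the $\Pi^1_3$-consequences of $\zfc$ with $n$-subtle cardinals for all~$n$.
\end{abstract}

\maketitle

\section{Introduction}

The relation $\alpha\leq_1\beta$ behind T.~Carlson's patterns of resemblance~\cite{carlson} is a copying property: each finite configuration of ordinals below~$\beta$ has an isomorphic copy below~$\alpha$, where the part that was already below~$\alpha$ stays in place. A.~Freund~\cite{freund-patterns} has shown that this property measures set existence once it is relativized to the dilators of J.-Y.~Girard~\cite{girard-dilators}. Namely, each normal dilator~$D$ admits an ordinal $\Omega\leq_1^D D(\Omega+1)$ precisely if every set is contained in an admissible set, which amounts to $\Pi^1_1$-comprehension. His proof passes through a well-ordering principle: the same statement holds precisely if a certain order~$\vartheta(D)$, which is computable from~$D$, is well founded for every dilator~$D$ (see~\cite{freund-equivalence,freund-computable}).

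How far do such equivalences reach? Carlson has expressed the hope that patterns will connect proof theory with the set theory of large cardinals (see~\cite[Section~13]{carlson}). M.~Rathjen has proposed to characterize the well-founded models of strong theories by transformations of dilators into well orders (see~\cite{rathjen-survey}), and Freund and Rathjen~\cite{freund-rathjen} have achieved this for iterated admissibility. Their method starts from an ordinal analysis of the theory in question. The strongest analyses in the literature that we know of concern second order arithmetic (see~\cite{rathjen-pi12,arai}), which is far below~$\zfc$. In the present paper we obtain exact equivalences for a hierarchy of large cardinal axioms, by an argument that does not presuppose an ordinal analysis.

We now describe our combinatorial principle; further details are given in Section~\ref{sect:trees}. Fix a number $n\geq 1$. By a pattern we mean a finite partial order~$P$ with distinguished points $c_0<\dots<c_n$. To double~$P$, glue on an isomorphic copy $e[P]$, where
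\begin{equation}\label{eq:double}
e(u)=u\quad\text{for }u<c_0,\qquad e(c_{j+1})=c_j\quad\text{for }j<n,
\end{equation}
while all other points are sent to new ones. An interaction tree is a tree on~$\mathbb N$ with root~$0$ in which each node $m+1$ is of one of two kinds. Writing $i\unlhd m$ when $i$ is equal to~$m$ or an ancestor of~$m$, we call $m+1$
\begin{itemize}[label={--}]
\item a \emph{doubling} if its parent is~$m$,
\item a \emph{jump through~$i$} if its parent is $i-1$, where $0<i\unlhd m$.
\end{itemize}
Such a tree determines patterns~$P_m$, which grow along its branches, together with embeddings $e_m:P_{m-1}\to P_m$. We start with the chain $P_0=\{c_0,\dots,c_n\}$. At a doubling, $P_{m+1}$ is the double of~$P_m$ and $e_{m+1}$ is the map from~(\ref{eq:double}). At a jump through~$i$, we use the fact that $P_m$ contains the copy $e_i[P_{i-1}]$ of an earlier pattern. We rename the points of~$P_m$ so that this copy becomes the original. The result is $P_{m+1}\supseteq P_{i-1}$, and $e_{m+1}$ is the renaming.

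Given a dilator~$D$, one can label each node~$m$ by an element of~$D$ with arguments from a linear order associated with~$P_m$. The finite interaction trees with labels that descend along branches form a linear order~$\Theta_n(D)$, which is computable from~$D$ (see Definition~\ref{def:Theta}). The $n$-subtle cardinals of J.~Baumgartner~\cite{baumgartner} are recalled in Definition~\ref{def:subtle}; the $1$-subtle cardinals are the usual subtle ones. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Provably in $\atrs$, the following are equivalent for each $n\geq 1$:
\begin{enumerate}[label=(\roman*)]
\item every infinite interaction tree has an infinite branch~$\mathcal B$ such that the partial order $\bigcup_{m\in\mathcal B}P_m$ is well founded,
\item the order $\Theta_n(D)$ is well founded for every dilator~$D$,
\item every set is contained in an admissible set that has an $n$-subtle cardinal.
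\end{enumerate}
\end{theorem}

The base theory is the one from~\cite{freund-patterns}. It includes the axiom of countability and is conservative over~$\atr$ (see~\cite[Section~VII.3]{simpson}). We write $\mathsf{WB}_n$ (``well-founded branch'') for statement~(i), which is a $\Pi^1_3$-sentence of second order arithmetic.

\begin{corollary}\label{cor:main}
The following hold, where (a) and (b) are provable in $\atrs$:
\begin{enumerate}[label=(\alph*)]
\item If $\mathsf{WB}_1$ holds, then every set is contained in a transitive model of~$\zfc$.
\item We have $\mathsf{WB}_n$ for all~$n$ precisely if, for each~$n$, every set is contained in a transitive model of $\zfc$ with an $n$-subtle cardinal.
\item The theories $\rca+\{\mathsf{WB}_n\,|\,n\geq 1\}$ and
\begin{equation*}
\zfc+\{\text{``there is an $n$-subtle cardinal''}\,|\,n\geq 1\}
\end{equation*}
prove the same $\Pi^1_3$-sentences.
\end{enumerate}
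\end{corollary}

In particular, the principle for patterns with just two distinguished points follows from a subtle cardinal but is unprovable in $\zfc$, if the latter is consistent.

Several of our ingredients come from earlier work. Up to conventions about initial moves, interaction trees are the interaction sequences of T.~Coquand's game semantics for classical arithmetic~\cite{coquand,coquand-remarks}, and their branches are his views. The mere existence of an infinite branch is, in essence, his termination argument for debates. What we add is the copying of patterns and the demand for a well-founded limit. H.~Friedman~\cite{friedman-finite} has found arithmetical statements whose proofs require $n$-subtle cardinals, and he has characterized these cardinals in terms of linear orders~\cite{friedman-subtle}. The idea to combine a recursion with indiscernibility in order to reach this level is taken from his work. Note, however, that a true statement of complexity $\Pi^1_2$ or below cannot imply statement~(iii), since it does not even imply $\Pi^1_1$-comprehension. We also point out two limitations. Our patterns share the copying mechanism with Carlson's, but they are partial orders and carry no relation~$\leq_1$. Furthermore, $\Theta_n(D)$ is a Kleene-Brouwer order, and we do not describe it by collapsing functions.

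Let us sketch the proof. To get from (i) to~(iii), we build an interaction tree in which the sentences of ramified set theory are debated, with the points of our patterns as names for levels of the constructible hierarchy. A jump challenges a sentence that was accepted earlier, and a doubling accepts the shifted copy of a sentence. Along a well-founded branch, all accepted sentences are true, so that $c_0,\dots,c_n$ become indiscernibles. A boundedness argument makes the hierarchy long enough to produce a cardinal that is subtle in an admissible set. This is worked out in Section~\ref{sect:to-subtle}. For the converse, in Section~\ref{sect:from-subtle}, we view the jumps of a given tree as moves in a game on ordinals. If no branch is well founded, then the game has no infinite plays. Indiscernibles for its set of losing positions will allow us to find a well-founded branch after all.

\section{Interaction trees and dilators}\label{sect:trees}

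In this section we complete the definitions from the introduction and prove that statements (i) and~(ii) of Theorem~\ref{thm:main} are equivalent.

We work in $\atrs$ unless we say otherwise, and we treat $n\geq 1$ as a parameter. Three features of the base theory will be used. Primitive recursive set functions are total, so that constructible hierarchies and satisfaction relations exist. By axiom beta, each well-founded relation has a rank function. Finally, all sets are countable. Hence we can make dependent choices from any set, and a relation is well founded precisely if it has no infinite descending sequence. Admissible sets are assumed to contain~$\omega$. All partial orders are strict, and $P\subseteq Q$ means that $P$ is an induced suborder of~$Q$.

\begin{definition}\label{def:double}
Let $P$ be a pattern. Take an order isomorphism $e:P\to P'$ that satisfies~(\ref{eq:double}) and sends all remaining points to points outside of~$P$. The double of~$P$ is the set $P\cup P'$, with the transitive closure of the two orders and with the same distinguished points as~$P$.
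\end{definition}

The orders of $P$ and $P'$ agree on $P\cap P'=\{u\in P\,|\,u<c_0\}\cup\{c_0,\dots,c_{n-1}\}$. In an increasing path between two points of~$P$, any excursion into $P'\backslash P$ begins and ends in the intersection. It can thus be replaced by a single step in~$P$. The same holds with $P$ and~$P'$ interchanged. Hence the double is a partial order, with $P$ and~$P'$ as induced suborders.

\begin{definition}\label{def:tree}
An interaction tree is a tree with root~$0$, on $\mathbb N$ or on a set $\{0,\dots,l\}$, in which each node $m+1$ is a doubling or a jump. We define patterns $P_m$ and embeddings $e_m:P_{m-1}\to P_m$ by recursion, such that $k\unlhd m$ entails $P_k\subseteq P_m$. Let $P_0$ be the chain $c_0<\dots<c_n$. If $m+1$ is a doubling, then $P_{m+1}$ and $e_{m+1}$ arise from~$P_m$ by Definition~\ref{def:double}. If $m+1$ is a jump through~$i$, then $e_i$ embeds $P_{i-1}$ into $P_i\subseteq P_m$. We choose $P_{m+1}\supseteq P_{i-1}$ and an order isomorphism $e_{m+1}:P_m\to P_{m+1}$ with
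\begin{equation}\label{eq:jump}
e_{m+1}(e_i(u))=u\qquad\text{for all }u\in P_{i-1}.
\end{equation}
The distinguished points of each~$P_m$ are those of~$P_0$.
\end{definition}

A jump $m+1$ has parent $i-1<m$, so that the tree determines the kind of each node as well as the number~$i$. The maps~$e_m$ need not preserve the distinguished points. To make the construction computable, we put $c_j=j$ and use the least available natural numbers as new points, in the numerical order of their preimages. An infinite branch~$\mathcal B$ will be called \emph{well founded} if the same holds for the partial order $\bigcup_{m\in\mathcal B}P_m$.

As in~\cite{freund-rathjen}, a dilator is a functor~$D$ on linear orders and embeddings that preserves well-foundedness and has finite supports. The latter are given by a natural transformation $\supp:D\Rightarrow[\cdot]^{<\omega}$ such that, for any embedding $f:X\to Y$, the range of $D(f)$ consists of the $\sigma\in D(Y)$ with $\supp_Y(\sigma)\subseteq\rng(f)$. A dilator is represented by its restriction to finite orders (see~\cite[Section~2]{freund-computable}).

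Consider a forest in which the roots and the children of each node are well ordered. In the Kleene-Brouwer order, each node lies below its proper ancestors, and incomparable nodes are compared at the point where their paths diverge. This order is well founded precisely if the forest has no infinite branch. For a partial order~$P$ on a set of natural numbers, let $\kb(P)$ be the tree of finite descending sequences in~$P$, with the Kleene-Brouwer order that comes from the usual order on~$\mathbb N$. Then $\kb(P)$ is finite if $P$ is finite, and it is a well order precisely if $P$ is well founded. Also, $P\subseteq Q$ entails $\kb(P)\subseteq\kb(Q)$, and $\kb$ commutes with increasing unions.

\begin{definition}\label{def:Theta}
Let $D$ be a dilator. An element of $\Theta_n(D)$ is a sequence
\begin{equation*}
\langle h_0,(q_1,h_1),\dots,(q_l,h_l)\rangle
\end{equation*}
with the following properties: the map $m\mapsto q_m$ is the parent function of an interaction tree on $\{0,\dots,l\}$, we have $h_m\in D(\kb(P_m))$ for the associated patterns~$P_m$, and for $m>0$ we have
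\begin{equation*}
h_m<D(\iota)(h_{q_m})\qquad\text{with the inclusion }\iota:\kb(P_{q_m})\hookrightarrow\kb(P_m).
\end{equation*}
We equip $\Theta_n(D)$ with the Kleene-Brouwer order, where pairs $(q,h)$ are compared lexicographically.
\end{definition}

\begin{proposition}\label{prop:dilators}
The principle $\mathsf{WB}_n$ holds precisely if $\Theta_n(D)$ is well founded for every dilator~$D$.
\end{proposition}
\begin{proof}
Assume that $\Theta_n(D)$ is ill founded for some dilator~$D$. We then get an infinite interaction tree with labels~$h_m$ as in Definition~\ref{def:Theta}. Let $\mathcal B$ be any infinite branch, and put $F=\bigcup_{m\in\mathcal B}P_m$. The images of the labels along~$\mathcal B$ descend in $D(\kb(F))$. Hence $\kb(F)$ and $F$ are ill founded, so that $\mathsf{WB}_n$ fails.

Conversely, let $T$ be an infinite interaction tree without a well-founded branch. For a linear order~$X$, let $D(X)$ consist of the pairs $(m,f)$ of a node~$m$ and an embedding $f:\kb(P_m)\to X$. If $k$ is the parent of~$m$, we declare that $(k,f\!\restriction\!\kb(P_k))$ is the parent of $(m,f)$. Roots and siblings are compared by their first components and then lexicographically by the increasing lists of values of their second components. Equip $D(X)$ with the resulting Kleene-Brouwer order. The clauses
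\begin{equation*}
D(g)(m,f):=(m,g\circ f)\qquad\text{and}\qquad\supp_X(m,f):=\rng(f)
\end{equation*}
yield a functor with finite supports. An infinite branch of $D(X)$ determines an infinite branch~$\mathcal B$ of~$T$ and an embedding of $\kb(\bigcup_{m\in\mathcal B}P_m)$ into~$X$. This is impossible when $X$ is a well order, so $D$ is a dilator. Now label~$T$ by $h_m:=(m,\id)$. If $k$ is the parent of~$m$, then $D(\iota)(h_k)=(k,\iota)$ is the parent of~$h_m$ and thus larger than~$h_m$. The restrictions of the labelled tree to the sets $\{0,\dots,l\}$ form an infinite descending sequence in~$\Theta_n(D)$.
\end{proof}

It remains to recall the large cardinal notion from Theorem~\ref{thm:main}. We identify finite sets of ordinals with their increasing enumerations.

\begin{definition}\label{def:subtle}
A regular uncountable cardinal~$\kappa$ is $n$-subtle if the following holds for any closed and unbounded (club) set $C\subseteq\kappa$ and any $R\subseteq\kappa\times\kappa^n$: there is an $H\subseteq C$ with $n+1$ elements such that we have
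\begin{equation*}
R(\xi,s)\leftrightarrow R(\xi,t)\qquad\text{for all }\xi<\min H\text{ and }s,t\in[H]^n.
\end{equation*}
\end{definition}

One recovers the formulation from~\cite{baumgartner} by considering the sequence of sets $\{\xi<\min s\,|\,R(\xi,s)\}$. Being $n$-subtle is a $\Pi_1$-property, so that it is preserved when we pass to a smaller transitive set that contains~$\kappa$. By adding dummy arguments, one sees that an $n$-subtle cardinal is $k$-subtle for $1\leq k\leq n$.

\section{From well-founded branches to subtle cardinals}\label{sect:to-subtle}

In this section we show that $\mathsf{WB}_n$ implies statement~(iii) of Theorem~\ref{thm:main}. Fix a set $x\subseteq\omega$, and write $L_\alpha$ for the stages of the constructible hierarchy that starts with the transitive set $L_0=\omega\cup\{x\}$. For $\alpha\geq\omega^2$, the ordinals in~$L_\alpha$ are those below~$\alpha$. If such an~$\alpha$ is a limit, then the canonical well order of~$L_\alpha$ is definable over~$L_\alpha$ with parameter~$x$.

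We will use a version of the usual language of ramified set theory (cf.~\cite{buchholz}), in which the levels come from a partial order.

\begin{definition}\label{def:language}
Let $I$ be a partial order. Terms and formulas over~$I$ are generated simultaneously. Formulas are built from atomic formulas $s\subseteq t$ and $s\notin t$, where $s$ and~$t$ are variables or terms, by means of $\neg$, $\land$ and quantifiers $\forall z\in L_v$ with $v\in I$. There are two kinds of terms:
\begin{itemize}[label={--}]
\item Each $a\in L_0$ is a term, called a constant. It lies below every $v\in I$.
\item Assume that $\varphi(z)$ has no further free variables, that its terms lie below~$v$, and that all quantifiers outside of these terms are bounded by~$L_v$. Then $[z\in L_v\,|\,\varphi(z)]$ is a term, which lies below every $w>v$.
\end{itemize}
The members of $[z\in L_v\,|\,\varphi(z)]$ are the pairs $(r,\varphi(r))$ for terms~$r$ below~$v$. The members of a constant~$a$ are the pairs $(r,E)$ with $r\in a$, where $E$ is an empty condition that is omitted from conjunctions. The \emph{attacks} on a sentence are given as follows:
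\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|ll}
sentence & attacks & \\ \hline
$\neg A$ & $A$ & \\
$A_0\land A_1$ & $\neg A_0$ and $\neg A_1$ & \\
$\forall z\in L_v\,A(z)$ & $\neg A(r)$ & for each term $r$ below $v$\\
$s\subseteq t$ & $E\land r\notin t$ & for each member $(r,E)$ of $s$\\
$s\notin t$ & $E\land(r\subseteq s\land s\subseteq r)$ & for each member $(r,E)$ of $t$
\end{tabular}
\end{center}
\end{definition}

An embedding $I\to J$ acts on terms and sentences by renaming the levels, and this action preserves attacks. If $I$ is an initial segment of~$J$, then a sentence over~$I$ has the same attacks over $I$ and over~$J$. Now assume that $I$ is well founded, with rank function $\rho(v)=\sup\{\rho(w)+1\,|\,w<v\}$. By reading $L_v$ as $L_{\rho(v)}$, we assign a set to each term and a truth value to each sentence.

\begin{lemma}\label{lem:attacks}
The following holds when $I$ is well founded:
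\begin{enumerate}[label=(\alph*)]
\item A sentence is true precisely if all attacks on it are false.
\item There is no infinite sequence of sentences in which each attacks the previous one.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $L_{\rho(v)}=L_0\cup\bigcup_{w<v}L_{\rho(w)+1}$. By induction on $\rho(v)$, it follows that $L_{\rho(v)}$ consists of the values of the terms below~$v$. Hence the value of any term~$t$ consists of the values of those~$r$ for which $t$ has a member $(r,E)$ with true~$E$. The claim can now be read off from the table.

(b) Count each negation once and each conjunction and quantifier twice, ignoring the symbols inside terms. This count decreases when a non-atomic sentence is attacked. So an infinite sequence of attacks would contain infinitely many atomic sentences. Let $|a|\leq\omega$ be the set-theoretic rank of a constant~$a$, and put $|t|=\omega+1+\rho(v)$ for $t=[z\in L_v\,|\,\varphi(z)]$. To an atomic sentence with terms $s$ and~$t$ we assign the natural sum $\omega^{|s|}\mathbin{\#}\omega^{|t|}$. Assume that the sentence is attacked with a member $(r,E)$ of~$t$, the other case being symmetric. The next atomic sentence in the sequence has the terms $r$ and~$s$, where $|r|<|t|$, or it arises from~$E$ and has two terms $r',r''$ with $|r'|,|r''|<|t|$. In both cases the assigned ordinal decreases.
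\end{proof}

The points of a well-founded branch name the levels up to some ordinal~$\lambda$. To get subtlety in an admissible set, we also need names for levels above~$\lambda$, far enough to see a counterexample to subtlety if there is one. These names must depend on the branch in a finitary and functorial way. We obtain them by adapting the idea of Girard's boundedness theorem (see~\cite{girard-intro,van-de-wiele}) to partial orders.

Let $\Phi$ be Kripke-Platek set theory with infinity, extended by constants $\dot x,\dot a,\dot b$ and axioms which say that $\dot x\subseteq\omega$ contains exactly the same numerals as~$x$, that $\dot a<\dot b$ are ordinals, and that $\dot a$ is $n$-subtle in the stage $L_{\dot b}$ of the hierarchy over~$\dot x$. We include Skolem functions and their axioms in~$\Phi$. Now add constants $d_0,d_1,\dots$ to the language. Enumerate the closed terms as $t_0,t_1,\dots$ and the sentences as $\theta_0,\theta_1,\dots$, such that $t_k$ and $\theta_k$ involve no $d_j$ with $j>k$. Let $S_l$ be the finite set of sentences $\theta_k$, $t_k\in\dot a$ and $t_j\in t_k$ with $j,k<l$.

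\begin{definition}\label{def:approx}
An approximation over a partial order~$F$ is a triple $(l,\Delta,g)$ with $l\in\mathbb N$ and $\Delta\subseteq S_l$ that has the following properties:
\begin{itemize}[label={--}]
\item The theory $\Phi\cup\Delta\cup\{\neg\theta\,|\,\theta\in S_l\backslash\Delta\}$ is consistent with $\dot b\ni d_0\ni\dots\ni d_{l-1}$.
\item The function~$g$ assigns a point of~$F$ to each non-empty sequence $(k_1,\dots,k_r)$ of numbers below~$l$ for which all sentences in $\dot a\ni t_{k_1}\ni\dots\ni t_{k_r}$ belong to~$\Delta$. Proper extensions of a sequence are sent to smaller points.
\end{itemize}
We order the set $\ap(F)$ of approximations by declaring $(l',\Delta',g')<(l,\Delta,g)$ when we have $l'>l$, $\Delta'\cap S_l=\Delta$ and $g'\supseteq g$. Finally, we form the ordered sum
\begin{equation*}
F^+:=F+\{\top\}+\ap(F)+\omega+\{\infty\},
\end{equation*}
in which each summand lies entirely below the next.
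\end{definition}

The domain of~$g$ is finite, since $\Phi$ refutes membership cycles. Hence the operation $F\mapsto F^+$ commutes with increasing unions. An embedding $e:F\to G$ extends to an embedding $F^+\to G^+$, which maps $(l,\Delta,g)$ to $(l,\Delta,e\circ g)$ and fixes the points of the other new summands. This extension respects composition. We denote it by~$e$ as well.

\begin{lemma}\label{lem:bounded}
Assume that every set is contained in an admissible set, but that no admissible set $\mathbb A\ni x$ has an $n$-subtle cardinal. If $F$ is well founded, then so is~$F^+$. Furthermore, if $\rho$ is the rank function of~$F^+$, then no $\kappa\leq\rho(\top)$ is $n$-subtle in $L_{\rho(\infty)}$.
\end{lemma}
\begin{proof}
Assume that $\ap(F)$ contains an infinite descending sequence. The union of the sets~$\Delta$ along this sequence is a complete consistent extension of~$\Phi$. Due to the Skolem functions, it holds in its term model~$M$. The constants~$d_j$ show that $\dot b^M$ lies outside of the well-founded part of~$M$. On the other hand, $\dot a^M$ lies inside: the union of the functions~$g$ would transform a descending sequence below $\dot a^M$ into one in~$F$. In particular $M$ is an $\omega$-model, and $\dot x^M$ represents~$x$. The well-founded part of~$M$ exists by $\Pi^1_1$-comprehension, which follows from our first assumption (cf.~\cite[Section~1]{freund-patterns}). Its transitive collapse is admissible by the truncation lemma (see~\cite[Section~II.8]{barwise}). If $\alpha$ is the height of this collapse, then $L_\alpha\ni x$ is admissible as well. Up to isomorphism, $L_\alpha$ is a transitive subset of $(L_{\dot b})^M$ that contains~$\dot a^M$. So it has an $n$-subtle cardinal, against our second assumption. This shows that $F^+$ is well founded.

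Now put $\mu=\rho(\infty)$ and assume that $\kappa\leq\rho(\top)$ is $n$-subtle in~$L_\mu$. Take an admissible set that contains $x$ and~$\mu$. It can be expanded into a model of~$\Phi$ in which $\dot a$ and $\dot b$ denote $\kappa$ and~$\mu$. In a well-founded partial order, any ordinal below $\rho(v)$ is the rank of a point below~$v$. We can thus assign a point $G(\xi_1,\dots,\xi_r)\in F$ of rank~$\xi_r$ to each sequence $\kappa>\xi_1>\dots>\xi_r$, such that proper extensions receive smaller points.

Any sequence $\mu>\delta_0>\dots>\delta_{l-1}$ provides an interpretation of $d_0,\dots,d_{l-1}$. It determines an approximation $(l,\Delta,g)$, where $\Delta$ consists of the true sentences in~$S_l$ and $g$ applies $G$ to the values of the terms. Proper extensions of the sequence yield smaller approximations. By induction on~$\delta$, the approximation for a sequence with last entry~$\delta$ has rank at least~$\delta$ in~$F^+$. Hence the approximation for the empty sequence has rank at least~$\mu$. This is impossible, since it lies below~$\infty$.
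\end{proof}

We come to the central construction. Given a partial order $F\supseteq P_0$, we call a sentence over~$F^+$ \emph{shiftable} if each level that occurs in it is smaller than~$c_0$ or belongs to $\{c_1,\dots,c_n,\top,\infty\}$. Its \emph{shift} arises when each $c_{j+1}$ is replaced by~$c_j$.

\begin{proposition}\label{prop:shift}
Assume $\mathsf{WB}_n$. Then there is a well-founded partial order $F\supseteq P_0$ such that the following holds for $I=F$, and also for $I=F^+$ if the latter is well founded: the shift of any true and shiftable sentence over~$I$ is true.
\end{proposition}
\begin{proof}
We construct an infinite interaction tree, together with a sentence $A_m$ over~$P_m^+$ for each node~$m$. Assume that the tree is given up to~$m$, and that $A_k$ is given for $k<m$. A \emph{task at~$m$} is a pair $(i,A)$, where $A$ is a sentence over~$P_m^+$ and one of the following holds:
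\begin{itemize}[label={--}]
\item we have $i=0$,
\item we have $0<i\unlhd m$, and $A$ is an attack on $e_i(A_{i-1})$.
\end{itemize}
Tasks are finite objects, which we code by natural numbers. There are infinitely many tasks at~$m$, and each of them is also a task at any descendant of~$m$. Let the node~$m$ select the least task $(i,A)$ at~$m$ that was not selected by any of its proper ancestors, and put $A_m:=A$. We declare that $m+1$ is a doubling if $i=0$, and a jump through~$i$ otherwise.

By $\mathsf{WB}_n$ we get a well-founded branch~$\mathcal B$. Put
\begin{equation*}
F:=\bigcup_{m\in\mathcal B}P_m\qquad\text{and}\qquad\Gamma:=\{e_i(A_{i-1})\,|\,0<i\in\mathcal B\}.
\end{equation*}
No task is selected twice along~$\mathcal B$. Hence any task at a node of~$\mathcal B$ is selected by some node of~$\mathcal B$. We claim that the following holds for each $m\in\mathcal B$:
\begin{equation}\label{eq:alternative}
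\parbox{0.8\textwidth}{either $\Gamma$ contains an attack on~$A_m$, or $m+1$ is a doubling and $\Gamma$ contains $e_{m+1}(A_m)$.}
\end{equation}
Let $k$ be the child of~$m$ in~$\mathcal B$. If $k$ is a doubling, then we have $k=m+1$ and the second alternative holds. Otherwise $k$ is a jump through $m+1$. The node $k-1$ has then selected a task $(m+1,A_{k-1})$, so that $A_{k-1}$ attacks $e_{m+1}(A_m)$. It follows that $e_k(A_{k-1})\in\Gamma$ attacks $e_k(e_{m+1}(A_m))$, which is equal to~$A_m$ by~(\ref{eq:jump}).

Now let $I$ be as in the proposition. We show that all sentences over~$I$ that belong to~$\Gamma$ are true. If $A=e_i(A_{i-1})\in\Gamma$ is false, then Lemma~\ref{lem:attacks}(a) yields a true attack~$A'$ on~$A$. The pair $(i,A')$ is a task at all sufficiently large nodes of~$\mathcal B$, and is thus selected by some $m\in\mathcal B$. Since $m+1$ is a jump, (\ref{eq:alternative}) provides an attack $A''\in\Gamma$ on~$A'$. As $A'$ is true, $A''$ is another false sentence over~$I$ in~$\Gamma$. By iterating this step, we contradict Lemma~\ref{lem:attacks}(b).

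Finally, let $A$ be a true and shiftable sentence over~$I$. The task $(0,A)$ is selected by some $m\in\mathcal B$. All attacks on~$A$ are false, so none of them lies in~$\Gamma$. By~(\ref{eq:alternative}) the sentence $e_{m+1}(A)$ lies in~$\Gamma$ and is thus true. In view of~(\ref{eq:double}) it is the shift of~$A$.
\end{proof}

Before we continue with the main argument, we record that the same construction recovers our base theory.

\begin{corollary}\label{cor:atr}
Over $\rca$, the principle $\mathsf{WB}_n$ implies $\atr$.
\end{corollary}
\begin{proof}
Let $S\subseteq\mathbb N^{<\omega}$ be an infinite tree without an infinite branch. Repeat the construction from the previous proof with the nodes of~$S$ in place of sentences, where a node is attacked by its children and the maps~$e_m$ act trivially. The resulting interaction tree is computable from~$S$. An infinite branch yields a $\Sigma^0_1$-class $\Gamma\subseteq S$. By~(\ref{eq:alternative}), each node lies in~$\Gamma$ or has a child in~$\Gamma$, and each child of a node in~$\Gamma$ has a child in~$\Gamma$. If $\Gamma$ contained both a node and one of its children, then the second property would generate an infinite branch of~$S$. So a node lies in~$\Gamma$ precisely if none of its children does. In particular, $\Gamma$ is $\Delta^0_1$ and exists as a set. It consists of the positions that are lost for the player to move, in the game where two players move along~$S$ until one of them is stuck. With trees of height two we obtain the range of any function, and hence arithmetical comprehension. The general case yields clopen determinacy, which implies $\atr$ by~\cite[Theorem~V.8.7]{simpson}.
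\end{proof}

The next consequence supplies the first assumption of Lemma~\ref{lem:bounded}. We will use the following standard fact: if a relation in an admissible set~$\mathbb A$ is well founded in the universe, then its rank function and its collapse belong to~$\mathbb A$ (cf.~\cite[Section~V.3]{barwise}). Indeed, induction on the rank and $\Sigma$-replacement show that $\mathbb A$ contains their restrictions to the hereditary predecessors of any point.

\begin{corollary}\label{cor:admissibles}
If $\mathsf{WB}_n$ holds, then every set is contained in an admissible set.
\end{corollary}
\begin{proof}
Let $F$ be as in Proposition~\ref{prop:shift}, and put $M=L_{\rho(c_0)}$ and $M'=L_{\rho(c_1)}$. A statement about~$M'$ with parameters from~$M$ is expressed by a shiftable sentence over~$F$, with quantifiers bounded by $L_{c_1}$ and terms below~$c_0$. Its shift expresses the same statement about~$M$. Hence $M$ is an elementary substructure of~$M'$. All definable subsets of~$M$, including $M$ itself, are elements of~$M'$. They provide witnesses in~$M'$ for infinity and for the instances of pairing, union, $\Delta_0$-separation and $\Delta_0$-collection with parameters in~$M$. By elementarity, $M\ni x$ is admissible. Given any set~$y$, we can choose~$x$ as a code for the membership relation on the transitive closure of~$\{y\}$. We then get $y\in M$ by the fact above.
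\end{proof}

To pass from the shift to subtle cardinals, we use an argument about indiscernibles that is familiar in spirit from~\cite{friedman-finite,friedman-subtle}.

\begin{lemma}\label{lem:indiscernibles}
Consider a limit ordinal $\mu\geq\omega^2$ and ordinals $\omega<\gamma_0<\dots<\gamma_n<\lambda<\mu$. Assume that we have
\begin{equation}\label{eq:shift}
L_\mu\vDash\varphi(\vec\xi,\gamma_0,\dots,\gamma_{n-1})\leftrightarrow\varphi(\vec\xi,\gamma_1,\dots,\gamma_n)
\end{equation}
for all tuples $\vec\xi$ of ordinals below~$\gamma_0$ and all formulas~$\varphi$, which may contain $\lambda$ and~$x$ as parameters. Then some $\kappa\leq\lambda$ is $n$-subtle in~$L_\mu$.
\end{lemma}
\begin{proof}
All formulas are evaluated in~$L_\mu$. Put $H=\{\gamma_0,\dots,\gamma_n\}$ and $Z=\gamma_0\cup\{\lambda,x\}$. By~(\ref{eq:shift}) the elements of~$H$ have the same type over~$Z$. We first show that this holds for the tuples in $[H]^n$ as well. Given $0<j<n$, put $l=n-j$. For any formula~$\varphi$ with a suitable number of variables, let $\psi(\delta_0,\dots,\delta_l)$ be the statement
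\begin{equation*}
\forall\vec\xi<\delta_0\,[\varphi(\vec\xi,\delta_0,\dots,\delta_{l-1})\leftrightarrow\varphi(\vec\xi,\delta_1,\dots,\delta_l)].
\end{equation*}
From~(\ref{eq:shift}) we get $\psi(\gamma_0,\dots,\gamma_l)$. If we apply~(\ref{eq:shift}) to the formula~$\psi$ itself, then $j$ steps lead to $\psi(\gamma_j,\dots,\gamma_n)$. Here we may include $\gamma_0,\dots,\gamma_{j-1}$ among the~$\vec\xi$. Hence $H\backslash\{\gamma_n\}$ and $H\backslash\{\gamma_j\}$ have the same type over~$Z$. For $j=0$ this holds by assumption.

Call an element of~$L_\mu$ definable if it is definable with parameters from~$Z$. If a definable ordinal satisfies $\delta\leq\gamma_n$, then indiscernibility yields $\delta\leq\gamma_0<\gamma_1$ and thus $\delta<\gamma_0$. Let $\kappa\leq\lambda$ be the least definable ordinal above~$\gamma_n$. Then every definable ordinal below~$\kappa$ lies below~$\gamma_0$. It follows that both $\gamma_0$ and $\kappa$ are limits. Assume that $L_\mu$ contains a cofinal function from some $\delta<\kappa$ into~$\kappa$. The least such function in the canonical well order is definable. Hence its domain lies below~$\gamma_0$, and then so do its values, which is absurd. So $\kappa>\omega$ is regular in~$L_\mu$.

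If $\kappa$ is not $n$-subtle in~$L_\mu$, then the least counterexample $(C,R)$ is definable. For $\xi<\gamma_0$, the least element of~$C$ above~$\xi$ is definable and thus below~$\gamma_0$. As $C$ is closed, we get $\gamma_0\in C$ and then $H\subseteq C$ by indiscernibility. By the first paragraph, $R(\xi,s)$ does not depend on $s\in[H]^n$ when $\xi<\gamma_0$. So $(C,R)$ is no counterexample after all.
\end{proof}

\begin{theorem}\label{thm:to-subtle}
If $\mathsf{WB}_n$ holds, then every set is contained in an admissible set that has an $n$-subtle cardinal.
\end{theorem}
\begin{proof}
As in the proof of Corollary~\ref{cor:admissibles}, it suffices to find such an admissible set that contains a given $x\subseteq\omega$. Assume that there is none. Take~$F$ as in Proposition~\ref{prop:shift}. By Corollary~\ref{cor:admissibles} and Lemma~\ref{lem:bounded}, the order $F^+$ is well founded. Put
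\begin{equation*}
\gamma_j:=\rho(c_j),\qquad\lambda:=\rho(\top),\qquad\mu:=\rho(\infty).
\end{equation*}
Then $\mu$ is a limit. We have seen that $L_{\gamma_0}$ is admissible, so that we have $\gamma_0\geq\omega^2$. For $v\geq c_0$, the ordinal $\rho(v)$ is thus the value of the term $[z\in L_v\,|\,\text{``$z$ is an ordinal''}]$. Ordinals below~$\gamma_0$ are values of terms below~$c_0$, and $x$ is a constant. Hence any statement
\begin{equation*}
L_\mu\vDash\varphi(\vec\xi,\gamma_1,\dots,\gamma_n)
\end{equation*}
as in Lemma~\ref{lem:indiscernibles} is expressed by a shiftable sentence, with quantifiers bounded by~$L_\infty$. Its shift expresses $L_\mu\vDash\varphi(\vec\xi,\gamma_0,\dots,\gamma_{n-1})$. If we apply Proposition~\ref{prop:shift} to $\varphi$ and to~$\neg\varphi$, then we obtain~(\ref{eq:shift}). So some $\kappa\leq\rho(\top)$ is $n$-subtle in $L_{\rho(\infty)}$. This contradicts the second part of Lemma~\ref{lem:bounded}.
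\end{proof}

\section{From subtle cardinals to well-founded branches}\label{sect:from-subtle}

In this section we find a well-founded branch in any infinite interaction tree that belongs to an admissible set with an $n$-subtle cardinal. We then assemble the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Subtlety will be applied in the following form.

\begin{lemma}\label{lem:homogeneous}
Let $\kappa$ be $n$-subtle in an admissible set~$\mathbb A$. Assume that $\mathbb A$ contains a club $C\subseteq\kappa$ and a sequence of relations $R_k\subseteq\kappa^{<\omega}\times\kappa^n$ for $k\in\mathbb N$. Then there are $\gamma_0<\dots<\gamma_n$ in~$C$, with $\gamma_0>\omega$, such that $R_k(\vec\xi,s)$ does not depend on $s\in[\{\gamma_0,\dots,\gamma_n\}]^n$, for any $k\in\mathbb N$ and any tuple $\vec\xi$ below~$\gamma_0$.
\end{lemma}
\begin{proof}
Use G\"odel's pairing function to code the tuples $(k,\vec\xi)$ by single ordinals. As $\kappa$ is regular and uncountable in~$\mathbb A$, it is closed under this coding, and the closure points in $C\backslash(\omega+1)$ form a club in~$\mathbb A$. Apply Definition~\ref{def:subtle} to this club and to the relation that holds of the code of $(k,\vec\xi)$ and a tuple~$s$ when we have $R_k(\vec\xi,s)$.
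\end{proof}

Fix an infinite interaction tree~$T$ and an ordinal~$\kappa$. By a \emph{position} we mean a pair $(m,\sigma)$ of a node~$m$ and a function $\sigma:P_m\to\kappa$ such that $u<v$ entails $\sigma(u)<\sigma(v)$. We say that $(k,\tau)$ is a child of $(m,\sigma)$ if $k$ is a child of~$m$ in~$T$ and $\tau$ extends~$\sigma$. In this way the positions form a forest~$W$. Any infinite branch of~$W$ projects to a well-founded branch of~$T$, since the union of its functions is strictly increasing with ordinal values. We define a second relation between positions by declaring
\begin{equation*}
(m,\sigma)\rightsquigarrow(k-1,\tau\circ e_k)\quad\text{when $(k,\tau)$ is a child of $(m,\sigma)$ and $k$ is a jump}.
\end{equation*}
This is the game that was mentioned in the introduction.

\begin{lemma}\label{lem:game}
If $W$ has no infinite branch, then there is no infinite sequence of positions $w_0\rightsquigarrow w_1\rightsquigarrow\dots$.
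\end{lemma}
\begin{proof}
It suffices to show that $w_0\rightsquigarrow w_1\rightsquigarrow w_2$ makes $w_2$ a proper descendant of~$w_0$ in~$W$. Write $w_1=(k-1,\tau\circ e_k)$ and $w_2=(l-1,\pi\circ e_l)$, where $(k,\tau)$ and $(l,\pi)$ are children of $w_0$ and~$w_1$, respectively, and where $k$ and $l$ are jumps. Since the parent of~$l$ is $k-1$, the node~$l$ is a jump through~$k$. In particular we have $k\unlhd l-1$. For $u\in P_{k-1}$ we use~(\ref{eq:jump}) to compute
\begin{equation*}
(\pi\circ e_l)(e_k(u))=\pi(u)=\tau(e_k(u)).
\end{equation*}
As $k$ is a jump, $e_k$ maps $P_{k-1}$ onto~$P_k$. Hence $\pi\circ e_l$ extends~$\tau$. This shows that $w_2$ is equal to or a descendant of the child $(k,\tau)$ of~$w_0$.
\end{proof}

\begin{theorem}\label{thm:from-subtle}
Let $T$ be an infinite interaction tree. If $T$ is contained in an admissible set that has an $n$-subtle cardinal, then $T$ has a well-founded branch.
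\end{theorem}
\begin{proof}
Let $\kappa$ be $n$-subtle in the admissible set $\mathbb A\ni T$. Towards a contradiction, assume that the forest~$W$ of positions has no infinite branch. The set~$W$ and the relation~$\rightsquigarrow$ belong to~$\mathbb A$. By Lemma~\ref{lem:game}, the converse of $\rightsquigarrow$ is well founded in the universe, so that its rank function lies in~$\mathbb A$. Recursion in~$\mathbb A$ yields a set $K\in\mathbb A$ of positions with
\begin{equation}\label{eq:kernel}
w\in K\quad\Leftrightarrow\quad\text{there is no $w'\in K$ with $w\rightsquigarrow w'$}.
\end{equation}
For each node~$m$, let $\vec u_m$ list the points below~$c_0$ in~$P_m$, in numerical order. We declare that $R_m(\vec\xi,\delta_1,\dots,\delta_n)$ holds if there is a position $(m,\sigma)\in K$ with $\sigma(\vec u_m)=\vec\xi$ and $\sigma(c_j)=\delta_j$ for $1\leq j\leq n$. The sequence of these relations lies in~$\mathbb A$. Take $\gamma_0<\dots<\gamma_n$ as in Lemma~\ref{lem:homogeneous}, and call a position $(m,\sigma)$ \emph{valid} if we have
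\begin{equation*}
\sigma(c_j)=\gamma_j\text{ for all }j\leq n\qquad\text{and}\qquad(i-1,\sigma\circ e_i)\in K\text{ whenever }0<i\unlhd m.
\end{equation*}
There is a valid position with node~$0$. We will show that each valid position $(m,\sigma)$ has a valid child, which yields an infinite branch of~$W$ and thus the desired contradiction. A child $(k,\tau)$ inherits all conditions except for the one with $i=k$. So we only need to secure $(k-1,\tau\circ e_k)\in K$.

First assume $(m,\sigma)\notin K$. By~(\ref{eq:kernel}) there is a $w'\in K$ with $(m,\sigma)\rightsquigarrow w'$. The definition of~$\rightsquigarrow$ provides a child $(k,\tau)$ with $(k-1,\tau\circ e_k)=w'$, as needed.

Now assume $(m,\sigma)\in K$. We claim that $m+1$ is a doubling. Otherwise it is a jump through some $i\unlhd m$. Then $e_{m+1}$ is an isomorphism, and $\tau:=\sigma\circ e_{m+1}^{-1}$ extends $\sigma\circ e_i$ by~(\ref{eq:jump}). Hence $(m+1,\tau)$ is a child of $(i-1,\sigma\circ e_i)$, which gives
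\begin{equation*}
(i-1,\sigma\circ e_i)\rightsquigarrow(m,\tau\circ e_{m+1})=(m,\sigma).
\end{equation*}
The position on the left lies in~$K$ by validity, against~(\ref{eq:kernel}). This proves the claim.

The entries of $\vec\xi:=\sigma(\vec u_m)$ lie below $\sigma(c_0)=\gamma_0$, and $(m,\sigma)\in K$ witnesses $R_m(\vec\xi,\gamma_1,\dots,\gamma_n)$. By the choice of the~$\gamma_j$ we get $R_m(\vec\xi,\gamma_0,\dots,\gamma_{n-1})$. So there is a position $(m,\sigma')\in K$ with
\begin{equation*}
\sigma'(u)=\sigma(u)\quad\text{for }u<c_0,\qquad\sigma'(c_{j+1})=\sigma(c_j)\quad\text{for }j<n.
\end{equation*}
In view of~(\ref{eq:double}), the functions $\sigma$ and $\sigma'\circ e_{m+1}^{-1}$ agree on the intersection of $P_m$ with its copy. Their union $\tau:P_{m+1}\to\kappa$ is strictly increasing, since the order on the double is generated by the orders on its two parts. Thus $(m+1,\tau)$ is a child of $(m,\sigma)$, and we have $(m,\tau\circ e_{m+1})=(m,\sigma')\in K$.
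\end{proof}

We can now derive the results that were stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (i) and~(ii) are equivalent by Proposition~\ref{prop:dilators}. The implication from (i) to~(iii) is Theorem~\ref{thm:to-subtle}. For the converse, we apply~(iii) to a given interaction tree and invoke Theorem~\ref{thm:from-subtle}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a) and~(b), assume $\mathsf{WB}_n$ and consider $x\subseteq\omega$. By Theorem~\ref{thm:main}, some $\kappa$ is $n$-subtle in an admissible set $\mathbb A\ni x$. We show that the stage $N=L_\kappa$ of the hierarchy over~$x$ is a model of~$\zfc$, and that it has an $(n-1)$-subtle cardinal if we have $n>1$. As before, $N$ will then contain any set that is coded by~$x$.

Since $\kappa$ is regular and uncountable in~$\mathbb A$, the usual closure argument shows that the $\gamma<\kappa$ with $L_\gamma\prec N$ form a club $C\in\mathbb A$. Hence $N$ satisfies separation and collection, and indeed all axioms of $\zfc$ with the possible exception of power set. Apply Lemma~\ref{lem:homogeneous} to $C$ and the relations $N\vDash\varphi(\vec\xi,s,x)$ for all formulas~$\varphi$. We obtain a set $H=\{\gamma_0,\dots,\gamma_n\}\subseteq C$ such that the tuples in $[H]^n$ have the same type in~$N$ over $\gamma_0\cup\{x\}$. In particular, this holds for the single ordinals $\gamma_0$ and~$\gamma_1$. If the power set axiom fails in~$N$, then it fails for some $a\in L_{\gamma_0}$. For $j=0,1$ let $b_j$ be the least subset of~$a$ in $N\backslash L_{\gamma_j}$. The set~$a$ and its elements are definable from~$x$ and ordinals below~$\gamma_0$, namely, from their places in the canonical well order. Indiscernibility thus yields $b_0=b_1$. But we have $b_0\in L_{\gamma_1}$ by elementarity, which contradicts the choice of~$b_1$. So $N$ is a model of~$\zfc$, as needed for~(a).

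For $n>1$, the tuples $H\backslash\{\gamma_{n-1}\}$ and $H\backslash\{\gamma_0\}$ show that Lemma~\ref{lem:indiscernibles} applies with $n-1$ in place of~$n$ and with $\lambda=\gamma_n$. Hence $N$ has an $(n-1)$-subtle cardinal. This gives one direction of~(b). The other direction holds by Theorem~\ref{thm:main}, since transitive models of $\zfc$ are admissible.

Concerning~(c), we first argue in $\zfc$ with an $n$-subtle cardinal~$\kappa$. The hereditarily countable sets form a model of~$\atrs$. This model satisfies statement~(iii) of Theorem~\ref{thm:main}, as one sees by collapsing countable elementary substructures of $H(\kappa^+)$. So $\mathsf{WB}_n$ holds. Conversely, assume that the set theory in~(c) proves $\forall X\exists Y\psi(X,Y)$ for a $\Pi^1_1$-formula~$\psi$. The proof needs an $n$-subtle cardinal for a single~$n$ only. In $\atrs+\mathsf{WB}_{n+1}$ we can place any given~$X$ into a transitive model of $\zfc$ with such a cardinal. This model contains a set~$Y$ for which it satisfies $\psi(X,Y)$. The latter is then true, because the model contains a rank function for the associated tree. By the conservativity of $\atrs$ over~$\atr$ and by Corollary~\ref{cor:atr}, the sentence $\forall X\exists Y\psi(X,Y)$ is provable in $\rca+\mathsf{WB}_{n+1}$.
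\end{proof}

\end{document}
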